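\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bSig}{{\boldsymbol\Sigma}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\vertiii}[1]{{|\kern-0.25ex|\kern-0.25ex| #1 |\kern-0.25ex|\kern-0.25ex|}}
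\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\DV}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf An energy proof of the $L_p$-$L_q$ decay estimate for the compressible flow with free surface in an exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $L_p$-$L_q$ decay estimate of Shibata and Zhang for the linearized compressible Navier-Stokes equations with the free boundary condition in an exterior domain of $\BR^N$ ($N\geq 3$). The energy identity, extension by zero and duality replace the spectral analysis of the exterior problem. The proof works whenever the bulk viscosity is nonnegative. For negative bulk viscosity, which the original statement also allows, we give a counterexample.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Model}

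Consider a viscous barotropic gas which fills a moving exterior domain $\Omega_t\subset\BR^N$, $N\geq3$. Its density $\varrho$ and velocity $\bv$ obey
\begin{equation}\label{eq:CNS}
\left\{\begin{aligned}
&\pd_t\varrho+\dv(\varrho\bv)=0 &&\text{in }\Omega_t,\\
&\varrho(\pd_t\bv+\bv\cdot\nabla\bv)-\DV\bS(\bv)+\nabla P(\varrho)=0 &&\text{in }\Omega_t,\\
&\bS(\bv)\bn=\big(P(\varrho)-P(\rho_e)\big)\bn &&\text{on }\pd\Omega_t,
\end{aligned}\right.
\end{equation}
and the boundary moves with the gas. Here $\rho_e>0$ is the density at rest, $P$ is the pressure law, $\bn$ is the outer unit normal, and
\[
\bS(\bv)=\mu\bD(\bv)+(\nu-\mu)(\dv\bv)\bI,\qquad \bD(\bv)=\nabla\bv+(\nabla\bv)^\top .
\]
Except in Appendix \ref{sec:app}, the shear viscosity $\mu$ and the bulk viscosity $\zeta$ satisfy the usual physical condition
\begin{equation}\label{eq:visc}
\mu>0,\qquad \zeta=\nu-\frac{N-2}{N}\,\mu\geq0 .
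\end{equation}

In the whole space, the decay of small perturbations of $(\rho_e,0)$ goes back to Matsumura and Nishida \cite{MN}, and $L_p$-$L_q$ estimates for the linearized system were found in \cite{HZ,KS02}. In exterior domains the standard method is the one used by Iwashita \cite{Iw} for the Stokes system and by Kobayashi and Shibata \cite{KS99} for compressible flow with the Dirichlet condition. One expands the resolvent near $\lambda=0$, obtains the local energy decay by a contour integral, and concludes by a cut-off argument. Shibata and Zhang \cite{SZ} carried this out for the linearization of \eqref{eq:CNS}; see \cite{SZ23} for the nonlinear problem. We know of no other proof of their theorem.

\smallbreak
For incompressible flow there is a second approach, based on energy estimates and duality. Maremonti and Solonnikov \cite{MS} used it for the Stokes system, and Hishida \cite{H18,H20} for non-autonomous Oseen systems. In particular, \cite{H20} derives the local energy decay from global estimates, and not conversely. This is the closest precedent for our method. In the compressible case, the additional difficulty is that the density does not appear in the energy dissipation and is not smoothed by the flow.

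\subsection{Main result}

Let $\Omega$ be a $C^3$ exterior domain with $\BR^N\setminus\Omega\subset B_R$, $R>1$. The linearization in \cite{SZ} is written in partial Lagrangian coordinates $x=X(y)$, $y\in\Omega$. We only need two properties of the $C^1$ map $X$. First, $X(y)=y$ for $|y|\geq2R$. Second, with $(\nabla X)_{ij}=\pd_iX_j$, the coefficients $\bV=(\nabla X)^{-1}-\bI$ and $J=\det\nabla X$ satisfy
\begin{equation}\label{eq:small}
\|(J^{\pm1}-1,\bV)\|_{L_\infty(\Omega)}+\|\nabla(J^{\pm1},\bV)\|_{L_r(\Omega)}\leq\sigma
\end{equation}
for some $N<r<\infty$ and a small $\sigma$. Let $\dv_X$, $\DV_X$ and $\bS_X$ be obtained from $\dv$, $\DV$ and $\bS$ on replacing $\nabla$ by $(\bI+\bV)\nabla$, and let $\bn_X=(\bI+\bV)\bn$. With the positive constants $\gamma_1=\rho_e$ and $\gamma_2=P'(\rho_e)$, the linearized problem is
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
&\pd_t\rho+\gamma_1\dv_X\bv=0 &&\text{in }\Omega\times\BR_+,\\
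&\gamma_1\pd_t\bv-\DV_X\big(\bS_X(\bv)-\gamma_2\rho\bI\big)=0 &&\text{in }\Omega\times\BR_+,\\
&\big(\bS_X(\bv)-\gamma_2\rho\bI\big)\bn_X=0 &&\text{on }\pd\Omega\times\BR_+,\\
&(\rho,\bv)|_{t=0}=(\rho_0,\bv_0) &&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
It defines an analytic semigroup $\{T(t)\}_{t\geq0}$ in $H^{1,0}_p(\Omega)=H^1_p(\Omega)\times L_p(\Omega)^N$ (see Section \ref{sec:pre}).

\begin{thm}[$L_p$-$L_q$ decay estimate]\label{thm:main}
Let $N\geq3$, $N<r<\infty$ and $1\leq q\leq2\leq p\leq r$. Assume \eqref{eq:visc}, and assume \eqref{eq:small} with $\sigma$ sufficiently small. For $U_0=(\rho_0,\bv_0)\in L_q(\Omega)^{1+N}\cap H^{1,0}_p(\Omega)$, set
\[
(\rho,\bv)(t)=T(t)U_0,\qquad \vertiii{U_0}_{p,q}=\|U_0\|_{L_q(\Omega)}+\|U_0\|_{H^{1,0}_p(\Omega)} .
\]
Then, with $C$ independent of $U_0$ and of $t\geq1$,
\begin{align*}
\|\nabla^j(\rho,\bv)(t)\|_{L_p(\Omega)}&\leq Ct^{-\sigma_j}\vertiii{U_0}_{p,q}\qquad(j=0,1),\\
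\|\nabla^2\bv(t)\|_{L_p(\Omega)}&\leq Ct^{-\sigma_2}\vertiii{U_0}_{p,q},
\end{align*}
where
\[
\sigma_j=\min\Big\{\frac N2\Big(\frac1q-\frac1p\Big)+\frac j2,\ \frac N{2q}\Big\}.
\]
\end{thm}

\begin{Rmk}
\begin{enumerate}
\item The domains, variable coefficients, exponents, data and rates are those of \cite[Theorem 1.1]{SZ}. The minimum equals $N/(2q)$ exactly when $jp\geq N$, which gives the cases listed there. As in \cite{SZ}, the admissible size of $\sigma$ depends on $\Omega$, $R$, $p$, $r$ and the physical constants.

\item The one difference is that \cite{SZ} assumes only $\mu,\nu>0$. In that generality the statement is false. For every $0<\nu<(N-2)\mu/N$ it fails in some smooth exterior domain, even with $\bV=0$ (Proposition \ref{prop:false}). So \eqref{eq:visc} describes exactly the pairs $\mu,\nu>0$ for which the statement of \cite{SZ} is true. The condition is missed in the proof of \cite[Lemma 5.7]{SZ}, where $\sum_i|\pd_iu_i|^2$ is identified with $|\sum_i\pd_iu_i|^2$.
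\end{enumerate}
\end{Rmk}

The main observation is the following. Because the normal stress vanishes on the boundary, the extension of a solution by zero solves the whole space system with sources which involve only the trace of $\bv$. This trace is controlled by the dissipation. The optimal $L_2$ decay follows quickly, and duality then gives the rate $t^{-N/(2q)}$ for the local $L_2$ norm (Section \ref{sec:L2}). To pass to stronger norms, we show that a damped problem in a bounded domain is exponentially stable (Section \ref{sec:bdd}). A single cut-off argument then proves the theorem (Section \ref{sec:LpLq}).

\smallbreak
We quote the generation theorem of \cite{EBS} and the whole space estimates of \cite{KS02}, both of which are also used in \cite{SZ}. Otherwise we need only Korn's inequality, the elliptic a priori estimate of \cite{ADN}, and textbook functional analysis. None of these concerns decay in a domain with boundary. We need no resolvent expansion (not even in $\BR^N$), no parametrix, no solvability theory for the Stokes system, and no solution formula in the half space.

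\subsection*{Notation}

We write $H^k_p$ for the Sobolev spaces, with $H^0_p=L_p$, and $H^{k,\ell}_p(E)=H^k_p(E)\times H^\ell_p(E)^N$. Functions may be complex valued, and $(\cdot,\cdot)$ is the $L_2$ inner product. We set $\jb t=1+t$ and $B_L=\{|x|<L\}$. The positive constants $C$ and $c$ are independent of time and of the data.

\section{Preliminaries}\label{sec:pre}

\subsection{Reduction to constant coefficients}

By \eqref{eq:small} and Poincar\'e's inequality, $\|X-\mathrm{id}\|_{H^2_r(\Omega)}\leq C\sigma$. Extend $X-\mathrm{id}$ to $\BR^N$ with the same bound. As $r>N$ and $\sigma$ is small, $X$ becomes a $C^1$ diffeomorphism of $\BR^N$ which is the identity outside $B_{2R}$. Set
\[
\Omega_0=\Omega\cap B_{5R},\qquad G=X(\Omega),\qquad G_0=X(\Omega_0)=G\cap B_{5R}.
\]
The domains $G$ and $G_0$ are connected, and have compact boundaries of class $W^{2-1/r}_r\subset C^1$. The inequalities of H\"older and Sobolev give
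\begin{equation}\label{eq:prod}
\|f_1f_2\|_{L_p}\leq C\|f_1\|_{L_r}\|f_2\|_{H^1_p}\qquad(1<p\leq r).
\end{equation}
Hence composition with $X$ is an isomorphism in $L_q$, $L_p$, $H^1_p$ and $H^2_p$. By the chain rule, it turns \eqref{eq:lin} into the same system with $\bV=0$ in $G$.

Next, take $\sqrt{\gamma_2}\,t$ as the time and $\sqrt{\gamma_2}\,\rho/\gamma_1$ as the density. This makes $\gamma_1=\gamma_2=1$ and divides $\mu$ and $\nu$ by the same constant. For $U=(\rho,\bv)$ the problem now reads
\begin{equation}\label{eq:G}
\pd_tU+\CA U=0\ \text{ in }G,\qquad \bSig(U)\bn=0\ \text{ on }\pd G,\qquad U(0)=U_0,
\end{equation}
where
\[
\bSig(U)=\bS(\bv)-\rho\bI,\qquad \CA U=\big(\dv\bv,\,-\DV\bSig(U)\big).
\]
We work with \eqref{eq:G} until the last step of the proof, and we keep the name $T(t)$ for its semigroup.

Fix $\varphi\in C_0^\infty(B_{4R})$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $B_{3R}$, and set
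\[
\psi=1-\varphi,\qquad K=\{3R\leq|x|\leq4R\}\subset G_0 .
\]

\subsection{Known results on the semigroups}

\begin{thm}[\cite{EBS}; for $E=\BR^N$ see also \cite{SE}]\label{thm:gen}
Let $N<r<\infty$ and $2\leq p\leq r$. Let $E$ be $\BR^N$ or a domain with compact boundary of class $W^{2-1/r}_r$. Let $\CA_E$ be the operator $\CA$ with the domain
\[
\CD(\CA_E)=\{U\in H^{1,2}_p(E):\bSig(U)\bn=0\text{ on }\pd E\}.
\]
Then $-\CA_E$ generates an analytic $C_0$-semigroup in $H^{1,0}_p(E)$, and the graph norm is equivalent to the norm of $H^{1,2}_p(E)$.
\end{thm}

Together with $\|\bv\|_{H^1_p}^2\leq C\|\bv\|_{L_p}\|\bv\|_{H^2_p}$, this gives
\begin{equation}\label{eq:short}
\|T(t)U_0\|_{H^{1,j}_p(G)}\leq Ct^{-j/2}\|U_0\|_{H^{1,0}_p(G)}\qquad(0<t\leq1,\ j=0,1,2).
\end{equation}

\begin{thm}[{\cite[Theorems 2.3 and 2.4]{KS02}}]\label{thm:whole}
The semigroup generated by $-\CA_{\BR^N}$ is the sum of a low frequency part $T^0(t)$ and a high frequency part $T^\infty(t)$. For $t>0$, $1\leq q\leq2\leq\ell\leq\infty$ and $1<p<\infty$, they satisfy
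\begin{align}
\|\nabla^jT^0(t)F\|_{L_\ell(\BR^N)}&\leq C\jb t^{-\frac N2(\frac1q-\frac1\ell)-\frac j2}\|F\|_{L_q(\BR^N)} &&(j=0,1,2),\label{eq:low}\\
\|T^\infty(t)F\|_{H^{1,2}_p(\BR^N)}&\leq Ce^{-ct}\,t^{-1+j/2}\|F\|_{H^{1,j}_p(\BR^N)} &&(j=0,1).\label{eq:high}
\end{align}
\end{thm}

\subsection{Korn's inequality}

With $\bD^0(\bv)=\bD(\bv)-\frac2N(\dv\bv)\bI$ we have $\bS(\bv)=\mu\bD^0(\bv)+\zeta(\dv\bv)\bI$. The dissipation density is therefore
\begin{equation}\label{eq:Q}
Q(\bv)=\bS(\bv):\nabla\overline{\bv}=\frac\mu2|\bD^0(\bv)|^2+\zeta|\dv\bv|^2 .
\end{equation}
By \eqref{eq:visc}, $Q(\bv)$ is comparable to $|\bS(\bv)|^2$ and dominates $|\bD^0(\bv)|^2$. We use two classical facts, valid for $N\geq3$ (see \cite{Re,Da}).
\begin{itemize}
\item[(K1)] On a bounded Lipschitz domain, $\|\bv\|_{H^1_2}\leq C\big(\|\bD^0(\bv)\|_{L_2}+\|\bv\|_{L_2}\big)$.
\item[(K2)] If $\bD^0(\bv)=0$ on a connected open set, then $\bv$ is a polynomial there.
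\end{itemize}
For $\zeta>0$, the more familiar versions with $\bD$ in place of $\bD^0$ would suffice.

\begin{lem}\label{lem:korn}
For $\bv\in H^1_2(G)^N$,
\[
\|\nabla\bv\|_{L_2(G)}^2+\|\bv\|_{L_2(G_0)}^2\leq C\int_GQ(\bv)\,dx .
\]
\end{lem}

\begin{proof}
For $\bw=\psi\bv\in H^1_2(\BR^N)^N$, integration by parts gives $\int Q(\bw)\,dx=\mu\|\nabla\bw\|_{L_2}^2+\nu\|\dv\bw\|_{L_2}^2$. By Sobolev's inequality and (K1) in $G_0$, we obtain
\[
\|\nabla\bv\|_{L_2(G)}+\|\psi\bv\|_{L_{2N/(N-2)}(\BR^N)}\leq C\big(\|\bS(\bv)\|_{L_2(G)}+\|\bv\|_{L_2(G_0)}\big).
\]
So if the lemma were false, there would be $\bv_n$ with $\|\bv_n\|_{L_2(G_0)}=1$ and $\|\bS(\bv_n)\|_{L_2(G)}\to0$. A subsequence would converge to some $\bv\neq0$, weakly in $H^1_2(G\cap B_L)$ for every $L$ and strongly in $L_2(G_0)$. By (K2), $\bv$ is a polynomial. This contradicts $\psi\bv\in L_{2N/(N-2)}(\BR^N)^N$.
\end{proof}

\section{Local energy decay in $L_2$}\label{sec:L2}

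The following theorem takes the place of the analysis of the exterior resolvent problem.

\begin{thm}\label{thm:L2}
The semigroup $T(t)$ extends to a contraction semigroup in $L_2(G)^{1+N}$. If $1\leq q\leq2$ and $\|U_0\|_{L_q(G)}+\|U_0\|_{L_2(G)}\leq1$, then for $t\geq0$,
\begin{align}
\|T(t)U_0\|_{L_2(G)}&\leq C\jb t^{-b},\qquad b=\frac N{2q}-\frac N4,\label{eq:L2}\\
\|T(t)U_0\|_{L_2(G_0)}&\leq C\jb t^{-N/(2q)}.\label{eq:L2loc}
\end{align}
\end{thm}

\subsection{The semigroup in $L_2$}

For $U=(\rho,\bv)$ and $\Phi=(\theta,\bw)$ in $H^{0,1}_2(G)$, set
\[
\fa(U,\Phi)=(\bS(\bv),\nabla\bw)-(\rho,\dv\bw)+(\dv\bv,\theta).
\]
This form is bounded, and $\re\fa(U,U)=\int_GQ(\bv)\,dx\geq0$. By Lemma \ref{lem:korn},
\[
\re\fa(U,U)+\|U\|_{L_2(G)}^2\geq c\|U\|_{H^{0,1}_2(G)}^2 .
\]
Hence $\fa$ defines an analytic semigroup of contractions $T_2(t)$ in $L_2(G)^{1+N}$ (see \cite[Chapter 1]{Ou}). For $t>0$, the function $U(t)=T_2(t)U_0$ is smooth with values in $H^{0,1}_2(G)$, and
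\begin{equation}\label{eq:weak}
(\pd_tU,\Phi)+\fa(U,\Phi)=0\qquad\text{for all }\Phi\in H^{0,1}_2(G).
\end{equation}
Let $\CR(\rho,\bv)=(-\rho,\bv)$. Since $\overline{\fa(\Phi,U)}=\fa(\CR U,\CR\Phi)$, we have
\begin{equation}\label{eq:adj}
T_2(t)^*=\CR\,T_2(t)\,\CR .
\end{equation}

We check that $T_2(t)U_0=T(t)U_0$ for $U_0\in L_2(G)^{1+N}\cap H^{1,0}_p(G)$. Let $W=(\theta,\bw)$ be the difference of the two Laplace transforms at a large $\lambda>0$. Then $W\in H^{0,1}_2(G)+H^{0,1}_p(G)$, and $\lambda(W,\Phi)+\fa(W,\Phi)=0$ for all $\Phi\in H^{0,1}_2(G)\cap H^{0,1}_{p'}(G)$. As $p'\leq2\leq p$, we may take $\Phi=e^{-|x|}W$. The real part gives
\begin{align*}
\int_Ge^{-|x|}\big(\lambda|W|^2+Q(\bw)\big)\,dx
&\leq\int_Ge^{-|x|}\big(|\bS(\bw)|+|\theta|\big)|\bw|\,dx\\
&\leq\int_Ge^{-|x|}\big(C|W|^2+Q(\bw)\big)\,dx .
\end{align*}
So $W=0$ for all large $\lambda$, and the two semigroups agree. From now on we write $T(t)$ for both.

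\smallbreak
Let $U_0$ be as in Theorem \ref{thm:L2}, let $U=(\rho,\bv)=T(t)U_0$, and set
\[
E(t)=\|U(t)\|_{L_2(G)},\qquad g(t)=\|\nabla\bv(t)\|_{L_2(G)}+\|\bv(t)\|_{L_2(G_0)} .
\]
The function $E$ is nonincreasing. Taking $\Phi=U$ in \eqref{eq:weak} and using Lemma \ref{lem:korn}, we get
\begin{equation}\label{eq:energy}
\int_t^\infty g(s)^2\,ds\leq CE(t)^2\qquad(t\geq0).
\end{equation}

\subsection{Extension by zero}

Conversely, $E$ can be bounded in terms of $g$.

\begin{lem}\label{lem:zero}
For $t>0$,
\begin{equation}\label{eq:Eg}
E(t)\leq C\Big(\jb t^{-b}+g(t)+\int_0^t\jb{t-s}^{-N/4}g(s)\,ds\Big).
\end{equation}
\end{lem}

\begin{proof}
For a function $f$ on $G$, let $\wh f$ be the Fourier transform of its extension by zero. Write $d=\dv\bv$ and $\bS=\bS(\bv)$, both computed in $G$. The test functions in \eqref{eq:weak} need not vanish on $\pd G$, so all $\Phi\in C_0^\infty(\BR^N)^{1+N}$ are allowed. This means that
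\begin{equation}\label{eq:FT}
\pd_t\wh\rho=-\wh d,\qquad \pd_t\wh\bv+i\xi\wh\rho=i\wh\bS\xi .
\end{equation}

{\bf Step 1: $|\xi|\leq1$.} The divergence theorem gives
\[
\wh{\pd_j\bv}=i\xi_j\wh\bv+\int_{\pd G}e^{-ix\cdot\xi}n_j\bv\,dS .
\]
By the trace theorem in $G_0$, the last integral is bounded by $Cg(t)$. Hence \eqref{eq:FT} yields
\[
|\pd_t\wh U+M(\xi)\wh U|\leq Cg(t)\qquad(|\xi|\leq1),
\]
where $M(\xi)(\theta,\bw)=\big(i\xi\cdot\bw,\ i\xi\theta+\mu|\xi|^2\bw+\nu\xi(\xi\cdot\bw)\big)$ is the symbol of $\CA$.

It is well known that $|e^{-tM(\xi)}|\leq Ce^{-c|\xi|^2t}$ for $|\xi|\leq1$. Indeed, as in \cite{UKS}, every solution $W=(\theta,\bw)$ of $W'+M(\xi)W=0$ satisfies
\[
\frac{d}{dt}\Big(|W|^2+\delta\re(i\theta\,\xi\cdot\overline\bw)\Big)
\leq-2\mu|\xi|^2|\bw|^2+\delta|\xi|^2\Big(C|\bw|^2-\frac12|\theta|^2\Big)\leq-c|\xi|^2|W|^2
\]
for a small fixed $\delta>0$, and the differentiated quantity is comparable to $|W|^2$.

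The norm of $e^{-c|\xi|^2t}$ in $L_m(|\xi|\leq1)$ is at most $C\jb t^{-N/(2m)}$. In Duhamel's formula we use this with $m=2$ for the source. For the initial value we use it with $1/m=1/q-1/2$, together with the Hausdorff-Young inequality. We obtain
\[
\|\wh U(t)\|_{L_2(|\xi|\leq1)}\leq C\jb t^{-b}+C\int_0^t\jb{t-s}^{-N/4}g(s)\,ds .
\]

{\bf Step 2: $|\xi|\geq1$.} Writing $\bv=\varphi\bv+\psi\bv$, we see that
\begin{equation}\label{eq:vhigh}
\|\wh\bv(t)\|_{L_2(|\xi|\geq1)}\leq C\big(\|\varphi\bv\|_{L_2(G)}+\|\nabla(\psi\bv)\|_{L_2(\BR^N)}\big)\leq Cg(t).
\end{equation}
For the density we use $\eta=\wh\rho-i|\xi|^{-2}\xi\cdot\wh\bv$. This combination is familiar from the effective viscous flux and the effective velocity \cite{Ho,Ha}. By \eqref{eq:FT},
\[
\pd_t\eta+\eta=-\wh d+|\xi|^{-2}\xi\cdot\big(\wh\bS\xi-i\wh\bv\big).
\]
The right-hand side is bounded by $Cg(t)$ in $L_2(|\xi|\geq1)$. Therefore
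\[
\|\eta(t)\|_{L_2(|\xi|\geq1)}\leq Ce^{-t}+C\int_0^te^{-(t-s)}g(s)\,ds .
\]
With \eqref{eq:vhigh}, this bounds $\wh U$ on $|\xi|\geq1$. Plancherel's theorem now gives \eqref{eq:Eg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:L2}}

Suppose that $E(t)\leq C\jb t^{-\beta}$ for some $\beta\geq0$. This is true for $\beta=0$. By \eqref{eq:energy} and the Schwarz inequality, $\int_0^1g\,ds\leq C$ and $\int_t^{2t}g\,ds\leq Ct^{1/2-\beta}$. Summing over dyadic intervals, we get
\[
\int_0^tg\,ds\leq C\big(1+t^{1/2-\beta}\log t\big)\qquad(t\geq2).
\]
Now write \eqref{eq:Eg} at time $\tau$ and average over $2t\leq\tau\leq4t$. For $s\leq t$ we use $\jb{\tau-s}^{-N/4}\leq t^{-N/4}$. For $s\geq t$ we integrate first in $\tau$, and use $\int_0^{4t}\jb\tau^{-N/4}d\tau\leq Ct^{1/4}$, which holds because $N\geq3$. Since $E$ is nonincreasing and $b\leq N/4$, we find for $t\geq2$ that
\[
E(4t)\leq C\Big(t^{-b}+t^{-N/4}\int_0^tg\,ds+t^{-3/4}\int_t^{4t}g\,ds\Big)\leq C\big(t^{-b}+t^{-\beta-1/4}\log t\big).
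\]
Thus $\beta$ can be replaced by $\min\{b,\beta+1/5\}$. Finitely many steps give \eqref{eq:L2}.

\smallbreak
For \eqref{eq:L2loc} we split the time in two halves, as in Nash's argument \cite{Na}. Let $\Phi\in L_2(G)^{1+N}$ vanish outside $G_0$, so that $\|\Phi\|_{L_1}\leq C\|\Phi\|_{L_2}$. We apply \eqref{eq:L2} to $U_0$, and with $q=1$ to $\CR\Phi$. By \eqref{eq:adj},
\[
|(T(t)U_0,\Phi)|=\big|\big(T(t/2)U_0,\ \CR T(t/2)\CR\Phi\big)\big|\leq C\jb t^{-b}\jb t^{-N/4}\|\Phi\|_{L_2}.
\]
As $b+N/4=N/(2q)$, this is \eqref{eq:L2loc}. \qed

\section{A damped model problem in $G_0$}\label{sec:bdd}

Let $\chi=\varphi\psi$. This function is nonnegative, not identically zero, and supported in $K$. Define
\[
\CB U=\CA U+(0,\chi\bv),\qquad \CD(\CB)=\CD(\CA_{G_0}).
\]
As a bounded perturbation of $-\CA_{G_0}$, the operator $-\CB$ generates an analytic semigroup in $H^{1,0}_p(G_0)$. We show that it obeys the same bounds as $T^\infty(t)$.

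\begin{thm}\label{thm:bdd}
Let $2\leq p\leq r$, and let $\sigma$ be sufficiently small. Then
\begin{equation}\label{eq:bdd}
\|e^{-t\CB}F\|_{H^{1,2}_p(G_0)}\leq Ce^{-ct}\,t^{-1+j/2}\|F\|_{H^{1,j}_p(G_0)}\qquad(t>0)
\end{equation}
holds for $j=0$, and also for $j=1$ if $\supp F\subset K$.
\end{thm}

The proof rests on an elliptic estimate.

\begin{lem}\label{lem:ADN}
Under the assumptions of Theorem \ref{thm:bdd}, for $\re\lambda\geq0$ and $U\in\CD(\CB)$,
\[
\|U\|_{H^{1,2}_p(G_0)}\leq C_\lambda\big(\|(\lambda+\CB)U\|_{H^{1,0}_p(G_0)}+\|U\|_{L_p(G_0)}\big).
\]
\end{lem}

\begin{proof}
The numbers $z=(1+\lambda)^{-1}$ with $\re\lambda\geq0$, together with $z=0$, form a compact disc $Z$. For $z\in Z$, consider the boundary value problem given by
\[
\CL_zU=\Big((1-z)\rho+z\dv\bv,\ -\DV\bSig(U),\ \bSig(U)\bn\big|_{\text{boundary}}\Big).
\]
We assign the Douglis-Nirenberg weights $1$ and $2$ to $\rho$ and $\bv$, and the weights $-1$, $0$, $-1$ to the three components of $\CL_z$. Then every term is principal. The determinant of the interior symbol is
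\[
\mu^{N-1}\big((\mu+\nu)(1-z)+z\big)|\xi|^{2N}.
\]
The middle factor equals $\mu+\nu$ for $z=0$, and $z((\mu+\nu)\lambda+1)\neq0$ otherwise. So the system is properly elliptic of order $2N$, and it has $N$ boundary conditions.

We verify the complementing condition. By rotation invariance it suffices to consider the half space $x_N>0$. Let $U=e^{i\xi'\cdot x'}W(x_N)$ solve $\CL_zU=0$, where $\xi'\in\BR^{N-1}\setminus\{0\}$ and $W$ decays exponentially. We must show that $U=0$. Multiplying the second equation by $\overline\bv$ and integrating in $x_N$ gives
\[
\int_0^\infty Q(\bv)\,dx_N=\re\int_0^\infty\rho\,\overline{\dv\bv}\,dx_N\leq0,
\]
because $\rho=0$ if $z=0$, and $\dv\bv=-\lambda\rho$ otherwise. By (K2), $\bv$ is a polynomial. It decays, so $\bv=0$. Then $\nabla\rho=0$, and $\rho=0$.

For an elliptic system with complementing boundary conditions in the bounded $C^3$ domain $\Omega_0$, \cite[Theorem 10.5]{ADN} asserts that
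\begin{equation}\label{eq:ADN}
\|U\|_{H^{1,2}_p(\Omega_0)}\leq C\Big(\|\CL_zU\|_{H^{1,0}_p(\Omega_0)\times W^{1-1/p}_p(\pd\Omega_0)^N}+\|U\|_{L_p(\Omega_0)}\Big)
\end{equation}
for all $U\in H^{1,2}_p(\Omega_0)$. Such an estimate persists, with the constant $2C$, if $\CL_z$ is perturbed by an operator of norm at most $1/(2C)$. Since $Z$ is compact, $C$ can therefore be taken independent of $z$. By \eqref{eq:small} and \eqref{eq:prod}, replacing $\dv,\DV,\bS,\bn$ by $\dv_X,\DV_X,\bS_X,\bn_X$ is a perturbation of norm $O(\sigma)$, uniformly in $z$. So for small $\sigma$, the change of variables $x=X(y)$ shows that \eqref{eq:ADN} also holds in $G_0$, for all $z\in Z$.

Finally, let $U\in\CD(\CB)$, $(\lambda+\CB)U=(d,\bff)$ and $z=(1+\lambda)^{-1}$. Then $\CL_zU=(zd,\ \bff-(\lambda+\chi)\bv,\ 0)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
Suppose that the spectral bound of $-\CB$ is nonnegative. By analyticity it is attained at a point $\lambda$ of the spectrum. Being a boundary point of the spectrum, $\lambda$ is an approximate eigenvalue \cite[Section IV.1]{EN}. So there are $U_n\in\CD(\CB)$ with $\|U_n\|_{H^{1,0}_p(G_0)}=1$ and $(\lambda+\CB)U_n\to0$.

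By Lemma \ref{lem:ADN}, the $U_n$ are bounded in $H^{1,2}_p(G_0)$, so a subsequence converges in $L_p(G_0)$. By the same lemma applied to differences, it converges in $H^{1,2}_p(G_0)$. The limit $U=(\rho,\bv)\in\CD(\CB)$ is nonzero, and $(\lambda+\CB)U=0$. As $p\geq2$, we may take the inner product with $U$:
\[
\int_{G_0}\big(\re\lambda\,|U|^2+Q(\bv)+\chi|\bv|^2\big)\,dx=0 .
\]
Thus $\bv$ is a polynomial which vanishes on an open set, that is, $\bv=0$. Then $\nabla\rho=0$ in $G_0$ and $\rho=0$ on $\pd G_0$. Hence $U=0$, a contradiction.

For an analytic semigroup the growth bound equals the spectral bound \cite[Section IV.3]{EN}. It is therefore negative, and \eqref{eq:bdd} follows for $j=0$.

For $j=1$ it remains to treat $t\leq1$. Let $F=(d,\bff)$, and let $\bff_t$ be the mollification of $\bff$ at the scale $\sqrt t<R$. Then $(d,\bff_t)$ vanishes near $\pd G_0$, so it lies in $\CD(\CB)$. Hence
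\[
\|e^{-t\CB}F\|_{H^{1,2}_p}\leq C\|(d,\bff_t)\|_{H^{1,2}_p}+Ct^{-1}\|\bff-\bff_t\|_{L_p}\leq Ct^{-1/2}\|F\|_{H^{1,1}_p}.\qedhere
\]
\end{proof}

\section{$L_p$-$L_q$ estimates: proof of Theorem \ref{thm:main}}\label{sec:LpLq}

Let $U=(\rho,\bv)$ solve \eqref{eq:G} with $\|U_0\|_{L_q(G)}+\|U_0\|_{H^{1,0}_p(G)}\leq1$. Then $\|U_0\|_{L_2(G)}\leq C$, because $q\leq2\leq p$. Set $\alpha=N/(2q)$ and
\begin{gather*}
h(t)=\|U(t)\|_{H^{1,2}_p(G_0)},\qquad f(t)=\|U(t)\|_{H^{0,1}_p(G_0)}^{1/2}\,h(t)^{1/2},\\
k(t)=\min\{t^{-3/4},t^{-N/2}\},\qquad m(t)=t^{-\alpha}+\int_0^tk(t-s)f(s)\,ds .
\end{gather*}
The kernel $k$ is integrable on $\BR_+$, as $N\geq3$. The function $f$ is continuous for $t>0$, and \eqref{eq:short} gives
\begin{equation}\label{eq:fshort}
f(t)\leq Ct^{-3/4}\qquad(0<t\leq1).
\end{equation}
We first bound the solution in terms of $m$, and then show that $m(t)\leq Ct^{-\alpha}$.

\medskip
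{\bf Step 1. Cut-off.} The commutator
\[
F=\CA(\varphi U)-\varphi\CA U=\Big(\nabla\varphi\cdot\bv,\ -\bSig(U)\nabla\varphi-\DV\big(\bS(\varphi\bv)-\varphi\bS(\bv)\big)\Big)
\]
is supported in $K$. Since $\bS(\varphi\bv)-\varphi\bS(\bv)$ contains no derivative of $\bv$, we have
\[
\|F\|_{L_1}+\|F\|_{H^{1,0}_p}\leq C\|U\|_{H^{0,1}_p(G_0)}\leq Cf,\qquad \|F\|_{H^{1,1}_p}\leq Ch .
\]
The function $F_1=F+(0,\chi\varphi\bv)$ is also supported in $K$ and satisfies the same bounds. Now $(\pd_t+\CB)(\varphi U)=F_1$ in $G_0$, and $(\pd_t+\CA)(\psi U)=-F$ in $\BR^N$. By Duhamel's formula, $U=\varphi U+U^0+U^\infty$ in $G$, where
\begin{align*}
\varphi U(t)&=e^{-t\CB}(\varphi U_0)+\int_0^te^{-(t-s)\CB}F_1(s)\,ds &&\text{in }G_0,\\
U^\iota(t)&=T^\iota(t)(\psi U_0)-\int_0^tT^\iota(t-s)F(s)\,ds &&\text{in }\BR^N\quad(\iota=0,\infty).
\end{align*}

Taking the geometric mean of the cases $j=0$ and $j=1$ in \eqref{eq:bdd} and in \eqref{eq:high}, we get
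\[
\|e^{-\tau\CB}F_1(s)\|_{H^{1,2}_p(G_0)}+\|T^\infty(\tau)F(s)\|_{H^{1,2}_p(\BR^N)}\leq Ce^{-c\tau}\tau^{-3/4}f(s)\leq Ck(\tau)f(s).
\]
The terms containing $U_0$ decay exponentially, by the case $j=0$. Hence
\begin{equation}\label{eq:fast}
\|\varphi U(t)\|_{H^{1,2}_p(G)}+\|U^\infty(t)\|_{H^{1,2}_p(\BR^N)}\leq Cm(t)\qquad(t\geq1).
\end{equation}

For $U^0$, let $2\leq\ell\leq\infty$, $j=0,1,2$, and $\kappa_j(\ell)=\max\{0,\frac N{2\ell}-\frac j2\}$. We apply \eqref{eq:low} with the exponent $q$ to $\psi U_0$, and with the exponent $1$ to $F(s)$. For $t\geq1$ this gives
\begin{equation}\label{eq:slow}
\begin{aligned}
\|\nabla^jU^0(t)\|_{L_\ell(\BR^N)}&\leq Ct^{\kappa_j(\ell)-\alpha}+C\int_0^t\jb{t-s}^{\kappa_j(\ell)-N/2}f(s)\,ds\\
&\leq Ct^{\kappa_j(\ell)}m(t).
\end{aligned}
\end{equation}
Since $\kappa_j(\infty)=0$ and $G_0$ is bounded, \eqref{eq:fast} and \eqref{eq:slow} imply
\begin{equation}\label{eq:hm}
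h(t)\leq Cm(t)\qquad(t\geq1).
\end{equation}

\medskip
{\bf Step 2. Absorption.} The embedding $H^{1,2}_p(G_0)\subset H^{0,1}_p(G_0)$ is compact, and the latter space embeds in $L_2(G_0)^{1+N}$. By Ehrling's lemma and Young's inequality, $f\leq\ep h+C_\ep\|U\|_{L_2(G_0)}$ for every $\ep>0$. So \eqref{eq:hm} and the local energy decay \eqref{eq:L2loc} yield, after renaming $\ep$,
\begin{equation}\label{eq:fm}
f(t)\leq\ep\,m(t)+C_\ep t^{-\alpha}\qquad(t\geq1).
\end{equation}
We also have
\begin{equation}\label{eq:conv}
\int_0^1k(t-s)s^{-3/4}\,ds+\int_1^tk(t-s)s^{-\alpha}\,ds\leq C_0t^{-\alpha}\qquad(t\geq1).
\end{equation}
Indeed, $\alpha\leq N/2$, and the first integral is $O(t^{-N/2})$. In the second one, the integrand is at most $Ct^{-\alpha}k(t-s)$ for $s\geq t/2$. For $s\leq t/2$ it is at most $Ct^{-N/2}s^{-\alpha}\leq Ct^{-\alpha}s^{-N/2}$.

For $\tau\geq1$, the number $A(\tau)=\sup_{1\leq t\leq\tau}t^\alpha m(t)$ is finite. Inserting \eqref{eq:fshort} and \eqref{eq:fm} in the definition of $m$ and using \eqref{eq:conv}, we get $A(\tau)\leq C'_\ep+C_0\ep A(\tau)$, with $C'_\ep$ independent of $\tau$. We choose $\ep=1/(2C_0)$ and conclude that
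\begin{equation}\label{eq:local}
h(t)+m(t)\leq Ct^{-\alpha}\qquad(t\geq1).
\end{equation}

\medskip
{\bf Step 3. Conclusion.} We have $\sigma_j=\alpha-\kappa_j(p)\leq\alpha$. So \eqref{eq:fast}, \eqref{eq:slow} with $\ell=p$, and \eqref{eq:local} give the three estimates of Theorem \ref{thm:main} for the problem \eqref{eq:G}.

It remains to return to \eqref{eq:lin}. Under composition with $X$, the $L_p$ norms of $U$ and $\nabla U$ change by bounded factors. As $\nabla^2X$ vanishes outside $B_{2R}$, the chain rule and \eqref{eq:prod} give
\[
\|\nabla^2(\bv\circ X)(t)\|_{L_p(\Omega)}\leq C\big(\|\nabla^2\bv(t)\|_{L_p(G)}+h(t)\big)\leq Ct^{-\sigma_2}.
\]
The rescaling of time only moves the threshold $t\geq1$ by a fixed factor, which is harmless by \eqref{eq:short}. Theorem \ref{thm:main} is proved. \qed

\appendix

\section{Necessity of the condition on the viscosities}\label{sec:app}

This appendix is not needed for the proof of Theorem \ref{thm:main}.

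\begin{prop}\label{prop:false}
Let $\mu,\gamma_1,\gamma_2>0$ and $0<\nu<(N-2)\mu/N$. Then there is a smooth exterior domain $\Omega$ in which the estimates of Theorem \ref{thm:main} fail for $X=\mathrm{id}$ and $p=q=2$.
\end{prop}

\begin{proof}
As before, we may assume $\gamma_1=\gamma_2=1$. Now $\zeta<0$. For $\lambda>0$, let $a_\lambda$ be the Hermitian form on $H^1_2(\Omega)^N$ given by
\[
a_\lambda(\bv,\bw)=\lambda(\bv,\bw)+\frac\mu2\big(\bD^0(\bv),\bD^0(\bw)\big)+\Big(\zeta+\frac1\lambda\Big)(\dv\bv,\dv\bw).
\]

{\bf Step 1.} We show that if the estimates hold in $\Omega$, then $a_\lambda\geq0$ for all $\lambda>0$. The estimates imply that $T(t)$ is bounded in $H^{1,0}_2(\Omega)$, so $\lambda+\CA_\Omega$ is invertible. Let $P_\lambda\bff$ be the velocity component of $(\lambda+\CA_\Omega)^{-1}(0,\bff)$. Eliminating $\rho=-\lambda^{-1}\dv\bv$, we find
\begin{equation}\label{eq:form}
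a_\lambda(P_\lambda\bff,\bw)=(\bff,\bw)\qquad\text{for }\bff\in L_2(\Omega)^N,\ \bw\in H^1_2(\Omega)^N.
\end{equation}
Thus $P_\lambda$ is symmetric in $L_2$. It is bounded from $L_2$ to $H^2_2$, hence by duality from $(H^2_2)^*$ to $L_2$, and by interpolation from $(H^1_2)^*$ to $H^1_2$. So \eqref{eq:form} extends to all $\bff\in(H^1_2)^*$.

The bounded self-adjoint operator which represents $a_\lambda$ in $H^1_2(\Omega)^N$ is therefore surjective, and hence invertible. The minimum of its spectrum is continuous in $\lambda$ and never zero. It is nonnegative for $\lambda\leq1/|\zeta|$, so it is positive for all $\lambda>0$.

\medskip
{\bf Step 2.} For $\delta>0$, choose a smooth exterior domain $\Omega_\delta\supset B_1$ which meets $B_2\setminus B_1$ in a set of measure at most $\delta$. A cavity joined to the outside by a thin channel will do. Fix $\bw\in C_0^\infty(B_2)^N$ with $\bw(x)=x$ in $B_1$. Then $\bD^0(\bw)=0$ and $\dv\bw=N$ in $B_1$. For $\Omega=\delta\,\Omega_\delta$, $\bv(x)=\bw(x/\delta)$ and $\lambda=2/|\zeta|$, we obtain
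\[
a_\lambda(\bv,\bv)\leq\delta^{N-2}\Big(C\delta^2+C\delta-\frac{|\zeta|}2N^2|B_1|\Big),
\]
with $C$ independent of $\delta$. This is negative for small $\delta$. By Step 1, the estimates fail in $\Omega$.
\end{proof}

\end{document}
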